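\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\hF}{h_{\mathrm{Fal}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\Sl}{\operatorname{SL}}
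\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Unit}{\operatorname{U}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Integral points in isogeny classes on ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A theorem of Habegger \cite{Ha} says that only finitely many singular moduli are algebraic units. Schmid \cite{Sc} proved the same for the $j$-invariants in the isogeny class of an elliptic curve over $\Qb$ without complex multiplication. Both results are modular analogues of Ih's conjecture on the scarcity of integral torsion points (see \cite{BIR}). They lead to the following problem. Given a Shimura variety of higher dimension and a special divisor on it, can infinitely many points of one isogeny class be integral with respect to the divisor? The fields of definition have unbounded degree, so the theorems of Siegel and Faltings do not apply.

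In this note we prove finiteness for the generic isogeny classes on the Shimura varieties of $\Unit(n,1)$, for all $n\geq 2$ and all CM fields. We also show that Galois orbits in such a class equidistribute against test functions with logarithmic poles along special divisors.

\medskip

To state the results we need some notation. Let $E$ be a CM field with ring of integers $\calO$ and maximal real subfield $E_0$. Fix a CM type $\Phi$ and an embedding $\sigma_0\in\Phi$. Let $V$ be a Hermitian space over $E$ of signature $(n,1)$ at $\sigma_0$ and positive definite at the other elements of $\Phi$. We always assume $n\geq 2$. The negative lines in $V\otimes_{\sigma_0}\C$ form a complex ball $\B$ of dimension $n$.

For $z\in\B$ we give $V\otimes_\Q\R=\bigoplus_{\sigma\in\Phi}V\otimes_\sigma\C$ the complex structure which is $-i$ on the line $z$ and $i$ on its orthogonal complement. Choose $\xi\in E$ with $\bar\xi=-\xi$ and $\Im\sigma(\xi)>0$ for $\sigma\in\Phi$. Let $L\subset V$ be an $\calO$-lattice on which $\operatorname{tr}_{E/\Q}(\xi\cdot(u,v))$ is integral. This form polarizes the torus $A_z=(V\otimes_\Q\R)/L$, which is thus an abelian variety of dimension $g=(n+1)[E_0:\Q]$ with an action of $\calO$.

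Let $\Gamma\subset \Unit(L)$ be the principal congruence subgroup of some level $N\geq 3$. Then $X=\Gamma\bs\B$ is a component of the fine moduli space of polarized abelian varieties with $\calO$-action and level $N$ structure. In particular it is a smooth quasi-projective variety over $\Qb$. A vector $v\in V$ with $\sigma_0(v,v)>0$ defines a hyperplane $\B_v=\{z\in\B;\ z\perp v\}$. A {\em special divisor} on $X$ is a finite union of images of such hyperplanes.

We call $x\in X(\Qb)$ {\em generic} if $\End_\calO(A_x)\otimes\Q=E$. Its {\em isogeny class} $\calI(x)\subset X(\Qb)$ consists of the points $y$ for which there is an $\calO$-linear isogeny $A_x\to A_y$. The least degree of such an isogeny is denoted by $\delta(y)$. For generic $x$ the set $\calI(x)$ is dense in $X(\C)$ and meets no special divisor, and it has only finitely many points with $\delta(y)$ below a given bound.

Let $P$ be a tuple of elements of a number field $K$, and let $\mathfrak d$ be the ideal of all integers $a$ of $K$ such that $aP$ is integral. We call $\den(P)=\mathrm{N}(\mathfrak d)^{1/[K:\Q]}$ the {\em denominator} of $P$. It is independent of $K$.

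Our main result is proved in section \ref{sect5}.

\begin{thm}\label{main}
Let $\varphi=(\varphi_1,\dots,\varphi_n)$ be algebraically independent rational functions on $X$ over $\Qb$ whose poles lie on a special divisor. Let $x\in X(\Qb)$ be generic. Then there are $c,c'>0$ such that
\[
\den(\varphi(y))\geq c'\,\delta(y)^{c}\qquad\text{for all } y\in\calI(x).
\]
In particular, there are only finitely many $y\in\calI(x)$ for which $\varphi_1(y),\dots,\varphi_n(y)$ are algebraic integers.
\end{thm}

For example, a generic isogeny class contains only finitely many Picard curves, or cubic surfaces, with good reduction everywhere over $\Qb$ (Corollary \ref{cubic}). The hypothesis $n\geq 2$ cannot be omitted from the statement, because $j$ is integral on a whole isogeny class as soon as it is integral at one of its points.

To our knowledge, no finiteness theorem of this kind was available for a generic isogeny class in dimension greater than one. For CM points there is the theorem of Habegger and Pazuki \cite{HP} on curves of genus two. For a fixed point without complex multiplication, Charles \cite{Ch} and Shankar, Shankar, Tang and Tayou \cite{SSTT} proved that its reductions meet special divisors at infinitely many primes. Their archimedean estimates hold after an exceptional set of degrees has been discarded. For finiteness every degree has to be controlled.

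The estimate that does this is established in section \ref{sect4}. Let $\overline X$ be the smooth toroidal compactification of $X$ (see \cite{AMRT}), equipped with some Riemannian metric. Let $D$ be a special divisor and $U=X-D$. A continuous function $f$ on $U(\C)$ has {\em logarithmic growth} if $|f|$ is bounded by a constant multiple of $1+|\log\dist(\cdot,\overline X-U)|$. By the \L ojasiewicz inequality this holds for $\log\max(1,|\psi|)$ when $\psi$ is a regular function on $U$. It also holds for the logarithm of the Petersson norm of a modular form whose divisor is supported on $D$, such as a Borcherds product. We write $\mu$ for the invariant probability measure on $X(\C)$.

\begin{thm}\label{equi}
Let $x\in X(\Qb)$ be generic, and let $K$ be a number field over which $X$ and $x$ are defined. If $f$ has logarithmic growth on $U(\C)$, then for every sequence of distinct points $y\in\calI(x)$ we have
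\[
\frac{1}{[K(y):K]}\sum_{y'\in\Gal(\Qb/K)y}f(y')\longrightarrow\int_{X(\C)}f\,d\mu .
\]
\end{thm}

For bounded continuous $f$ this follows from the equidistribution of Hecke points \cite{COU}, \cite{EO}, by an argument of Pink \cite{Pi}. The new point is that $f$ may have poles.

The plan of comparing a lower bound for the height with equidistribution and a bound for linear forms in logarithms is that of \cite{BIR}, \cite{Ha} and \cite{Sc}. It can be carried out on a ball of any dimension because a hyperplane $\B_v$ is given by a {\em linear} relation among the periods of a single differential form. We also need that the Faltings height grows like $\log\delta(y)$ on $\calI(x)$. For elliptic curves this is due to Szpiro and Ullmo \cite{SU}, and averages over Hecke orbits were studied by Autissier \cite{Au}. That the height tends to infinity is a case of a theorem announced by Kisin and Mocz \cite{KM}. We give a direct proof with the required rate.

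Theorem \ref{main} concerns integral points, as do the results of \cite{Ha}, \cite{Sc} and \cite{HP} quoted above. We do not prove the stronger statement for $S$-integral points, for which our method would require a $p$-adic analogue of Lemma \ref{baker}. Non-generic base points are not treated either.

\section{Preliminaries}
\label{sect2}

From now on we fix a generic point $x$, a lift $z_0\in\B$ of it, and a number field $K\subset\Qb\subset\C$ over which $X$ and $x$ are defined. We put $A=A_x$. Constants implied by $\ll$ and $O(\cdot)$ may depend on $X$, $x$, $K$, $D$ and the functions under consideration. They never depend on the point of $\calI(x)$ or on the prime $\ell$.

Let $G$ be the group of unitary similitudes of $V$ modulo scalars. It is an absolutely simple adjoint group over $E_0$ with simply connected cover $\SU=\SU(V)$. We write $\A$ for the adeles and $\A_f$ for the finite adeles of $E_0$.

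An $\calO$-linear isogeny $A\to A_y$ is given by an element $\gamma\in\Gl_E(V)$. Since $x$ is generic, the polarization of $A_y$ pulls back to an $E_0$-multiple of that of $A$. So $\gamma$ is a similitude, and $\calI(x)$ is the image of $G(E_0)z_0$. For $y=\Gamma\gamma z_0$ all $\calO$-linear isogenies are $E$-multiples of $\gamma$. Hence $\delta(y)$ equals
\[
H(\gamma)=\min\{[L:a\gamma L];\ a\in E^\times,\ a\gamma L\subset L\}.
\]

Fix a basis of $V$. Let $\ell$ be a prime and $\sigma:E\to\C_\ell$ an embedding. For $b\in\Gl_{n+1}(E\otimes\Q_\ell)$ let $b_\sigma$ be its image under $\sigma$, and put
\[
t_\sigma(b)=\log\|b_\sigma\|-\frac{1}{n+1}\log|\det b_\sigma|\geq 0,
\]
where $\|\cdot\|$ is the maximum norm. Let $\mathfrak a$ be the fractional ideal generated by the entries of $\gamma$. By Minkowski's theorem $H(\gamma)$ agrees with $\mathrm{N}(\det\gamma)/\mathrm{N}(\mathfrak a)^{n+1}$ up to a bounded factor. This means that
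\begin{align}\label{local}
\log H(\gamma)=(n+1)\sum_\ell\sum_{\sigma:E\to\C_\ell}t_\sigma(\gamma)+O(1).
\end{align}
The elements with bounded $H(\gamma)$ therefore lie in a compact subset of $G(\A_f)$. They form finitely many cosets $\Gamma\gamma$, so $\delta(y)\to\infty$ along any sequence of distinct points.

The subspace $Ev$ is the homology of an abelian subvariety of $A_z$ exactly when $v$, viewed at $\sigma_0$, lies in $z^\perp$ or in $z$. The second case occurs for countably many $z$ only. Consequently an irreducible divisor on $X$ is special if and only if, at each of its complex points, the abelian variety has an $\calO$-stable abelian subvariety of dimension $[E_0:\Q]$. By Poincar\'e reducibility, no point of $\calI(x)$ lies on a special divisor.

Let $\tau$ be an automorphism of $\C$. The conjugate variety $X^\tau$ is again of the type described in the introduction, for the CM type $\tau\Phi$, the embedding $\tau\sigma_0$, and a suitable Hermitian lattice. By the above characterization, $\tau$ takes special divisors to special divisors. It also preserves genericity and $\delta$.

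The group $\Gal(\Qb/K)$ acts on the Tate module $\hat L=L\otimes\hat\Z$ of $A$ through a representation $\rho$. The next lemma is a consequence of known results. Its first step is the $\ell$-adic form of an argument of Ribet \cite{Ri}.

\begin{lem}\label{open}
The image of $\rho$ contains an open subgroup of $\SU(\A_f)$.
\end{lem}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of the $\ell$-adic image, tensored with $\C_\ell$. It acts on $V\otimes_\Q\C_\ell=\bigoplus_\sigma V_\sigma$. By the theorems of Faltings \cite{Fa} and the genericity of $x$, it is reductive and irreducible on each $V_\sigma$.

Given $\sigma$, choose an embedding $\Qb\to\C_\ell$ which carries $\sigma_0$ to $\sigma$. By Sen's theorem \cite{Sen}, $\mathfrak g$ contains the corresponding Hodge--Tate projector $\Theta$. Its eigenspaces on $V_\sigma$ have dimensions $n$ and $1$, and it is scalar on $V_{\sigma'}$ for $\sigma'\neq\sigma,\bar\sigma$. An irreducible reductive Lie algebra containing such a projector is the full matrix algebra \cite[\S4]{Se1}. Hence the ideal generated by $[\mathfrak g,\Theta]$ is the factor $\mathfrak{sl}(V_\sigma)$ of the Lie algebra of $\SU$.

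So the derived group of the connected $\ell$-adic monodromy group is all of $\SU$. The Mumford--Tate group contains the connected monodromy group and consists of similitudes, so it has the same derived group. The connected centers agree for every abelian variety \cite{UY}. Thus the Mumford--Tate conjecture holds for $A$.

After enlarging $K$, the image of $\rho$ is the product of its $\ell$-adic images \cite{Se2}. By \cite[Theorem A]{CM}, the Mumford--Tate conjecture implies that these have bounded index in the groups of $\Z_\ell$-points of the Mumford--Tate group. For large $\ell$ the group $\SU(L\otimes\Z_\ell)$ is generated by pro-$\ell$ subgroups, so it has no proper open subgroup of index less than $\ell$. It is therefore contained in the image.
\end{proof}

We fix such a subgroup $\calK=\prod_\ell\calK_\ell$ which acts trivially on $L/NL$, and put $\Gamma_0=\SU(E_0)\cap\calK\subset\Gamma$. By strong approximation $\Gamma_0$ is dense in $\calK$. For $\gamma\in G(E_0)$ and a $\Gamma_0$-invariant function $f$ on $\B$ we have the Hecke operator
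\[
T_\gamma f(z)=\frac{1}{\deg\gamma}\sum_{\beta\in(\Gamma_0\cap\gamma^{-1}\Gamma_0\gamma)\bs\Gamma_0}f(\gamma\beta z),
\]
where $\deg\gamma$ is the number of terms. It preserves integrals over $\Gamma_0\bs\B$.

\begin{lem}\label{orbit}
a) Let $y\in\calI(x)$. The uniform measure on $\Gal(\Qb/K)y$ is a convex combination of measures $f\mapsto T_\gamma f(z_0)$ with $H(\gamma)=\delta(y)$.

b) If $H(\gamma)\to\infty$, then $\deg\gamma\to\infty$.
\end{lem}

\begin{proof}
a) The Galois orbit is a union of orbits of $\rho^{-1}(\calK)$, and $\delta$ is constant on it. So it is enough to describe the $\rho^{-1}(\calK)$-orbit of a point $y=\Gamma\gamma z_0$. This point is determined by the lattice $\gamma^{-1}\hat L$, the multiplier of $\gamma$, and the level structure given by $\gamma$ modulo $N$. A Galois element with image $k\in\calK$ preserves the multiplier and replaces $\gamma$ by $\gamma k^{-1}$ in the other two data. If $\beta\in\Gamma_0$ is close enough to $k^{-1}$, the resulting point is $\Gamma\gamma\beta z_0$. The claim follows from the density of $\Gamma_0$ in $\calK$.

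b) If $\deg\gamma$ is bounded, then $\gamma$ conjugates a fixed subgroup of finite index in $\Gamma_0$ into $\End_\calO(L)$. By Burnside's theorem this subgroup spans $\End_E(V)$. So conjugation by $\gamma$ has bounded denominators. Since $t_\sigma(\gamma)\leq\log(\|\gamma_\sigma\|\,\|\gamma_\sigma^{-1}\|)$, it follows from \eqref{local} that $H(\gamma)$ is bounded.
\end{proof}

\section{The distance to a special divisor}
\label{sect3}

Let $D$ be a special divisor and $\calH\subset\B$ its preimage. Then $\calH$ is the union of the hyperplanes $\B_v$, where $v$ runs through finitely many $\Gamma$-orbits in $L$. We normalize the invariant distance $d$ on $\B$ so that
\begin{align}\label{sinh}
\sinh^2 d(z,\B_v)=\frac{|(v,z)|^2}{(v,v)\,|(z,z)|}.
\end{align}
Here $z$ also denotes a generator of the line $z$, and the products are taken at $\sigma_0$.

In this section we bound how close a point of $\calI(x)$ can come to $D$, and how many points of a Hecke orbit are close to $D$. For the first question we use the following special case of a theorem of Philippon and Waldschmidt \cite{PW}. A sharper version is in \cite{Ga}.

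\begin{thm}\label{pw}
Let $A'$ be an abelian variety over a number field $K'\subset\C$. Fix a $K'$-basis of $\Lie A'$ and a period $u\in\Lie A'(\C)$. There are $C,\kappa\geq 1$ with the following property. If $\Lambda$ is a linear form on $\Lie A'$ whose coefficients are rational integers of absolute value at most $B$, where $B\geq 3$, and if $\Lambda(u)\neq0$, then
\[
\log|\Lambda(u)|\geq -C(\log B)^\kappa .
\]
\end{thm}

\begin{lem}\label{baker}
There is a $\kappa\geq1$ such that for all $\gamma\in G(E_0)$ we have
\[
\log^+\frac{1}{d(\gamma z_0,\calH)}\ll(\log 3H(\gamma))^\kappa .
\]
\end{lem}

\begin{proof}
The functional $v\mapsto\overline{(v,z_0)}$ on $V\otimes_\Q\R$ is linear for the complex structure of $A$. It spans the $\bar\sigma_0$-eigenspace of $E$ in $H^0(A,\Omega^1)$, which has dimension one. Hence a multiple $\omega\neq0$ of it is defined over $\Qb$, and $|(v,z_0)|$ is a fixed positive multiple of $|\int_v\omega|$ for $v\in L$. As $x$ is generic, these periods are non-zero for $v\neq 0$.

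Let $e_1,\dots,e_{2g}$ be a $\Z$-basis of $L$. We apply Theorem \ref{pw} to $A'=A^{2g}$ and $u=(e_1,\dots,e_{2g})$, taking $\omega$ as one of the coordinates on each factor $\Lie A$. For $v=\sum m_ie_i$ the period $\int_v\omega$ is the value at $u$ of a linear form with coefficients $m_i$ and $0$. For a fixed norm on $V\otimes_\Q\R$ this gives
\begin{align}\label{period}
\log|(v,z_0)|\geq -O\big(\log^\kappa(3+\|v\|)\big)\qquad(0\neq v\in L).
\end{align}

Write $H=H(\gamma)$, and represent $\gamma$ by a similitude with $\gamma L\subset L$ of index $H$. Its multiplier $m\in E_0$ is totally positive, and $\mathrm{N}_{E_0/\Q}(m)^{n+1}=H$. By Dirichlet's unit theorem we may multiply $\gamma$ by a unit so that all conjugates of $m$ are $\gg1$.

Suppose that $d(\gamma z_0,\B_v)\leq1$ for one of the vectors $v$ defining $\calH$. The vector $v'=H\gamma^{-1}v$ belongs to $L$, and $d(\gamma z_0,\B_v)=d(z_0,\B_{v'})$. All conjugates of $(v',v')=H^2m^{-1}(v,v)$ are $\ll H^2$. By \eqref{sinh} we also have $|(v',z_0)|\ll H$. Together these bounds give $\|v'\|\ll H$. Now the lemma follows from \eqref{sinh} and \eqref{period} applied to $v'$.
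\end{proof}

For the second question we use the decay of automorphic matrix coefficients. Let $\calW\subset G(\A_f)$ be the stabilizer of $\End_\calO(\hat L)$ under conjugation. It is compact and open, and $\Gamma^+=G(E_0)\cap\calW$ contains $\Gamma$ with finite index. The quotient $\Gamma^+\bs\B$ is a component of
\[
Y=G(E_0)\bs(\B\times G(\A_f))/\calW .
\]
For a function $F$ on $Y$ put $T^+_\gamma F(z,b)=\int_\calW F(z,bw\gamma^{-1})\,dw$. Here and below, compact groups carry their probability Haar measure.

Gorodnik, Maucourant and Oh \cite[Theorem 1.11 and \S3]{GMO}, extending \cite{COU}, bound the matrix coefficients of vectors in $L^2(Y)$ which are orthogonal to all characters of $G(E_0)\bs G(\A)$. The bound is a negative power of the height in the adjoint representation. In view of \eqref{local}, there is thus a $\theta>0$ such that
\begin{align}\label{gap}
\|T^+_\gamma F\|_2\ll H(\gamma)^{-\theta}\|F\|_2
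\end{align}
for all such $F$. This applies to any function of mean zero on $\Gamma^+\bs\B$, extended by zero to $Y$. Indeed, a character is either non-trivial on $\calW$ or constant on each component of $Y$.

\begin{lem}\label{count}
For $0<\eps\leq1$ let $\chi_\eps$ be the characteristic function of $\{z;\ d(z,\calH)<\eps\}$. Then
\[
T_\gamma\chi_\eps(z_0)\ll\eps^2+\eps^{-n}H(\gamma)^{-\theta}.
\]
\end{lem}

\begin{proof}
Enlarging $\calH$, we may assume that it is $\Gamma^+$-invariant. We regard functions on $\Gamma^+\bs\B$ as functions on $Y$ by extension by zero.

We first show that $T_\gamma F\ll T_\gamma^+F$ on $\B$ for such a function $F\geq0$. Since $\Gamma_0$ is dense in $\calK$, we have $T_\gamma F(z)=\int_\calK F(z,k\gamma^{-1})\,dk$. So it suffices to see that every $\calK$-orbit in $G(\A_f)/\calW$ makes up at least a fixed proportion of the $\calW$-orbit containing it. This is a local question. At each prime the image of $\calK_\ell$ has finite index in $\calW_\ell$. At almost all primes $\calW_\ell$ is hyperspecial, and by the Cartan decomposition each $\calW_\ell$-orbit contains a point fixed by the integral points of an unramified maximal torus. By Lang's theorem, $\calW_\ell$ is the product of the image of $\calK_\ell$ and these integral points. So at almost all primes the two orbits coincide.

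The image of $\calH$ in $\Gamma^+\bs\B$ is covered by finitely many quotients of hyperplanes of finite volume. Hence the mean value $M$ of $\chi_{2\eps}$ on $\Gamma^+\bs\B$ is $\ll\eps^2$. Let $F$ be the function $\chi_{2\eps}-M$ on this component. For $d(z,z_0)<\eps$ we have
\[
T_\gamma\chi_\eps(z_0)\leq T_\gamma\chi_{2\eps}(z)\ll M+|T^+_\gamma F(z)|.
\]
We average over these $z$, which form a ball of volume $\gg\eps^{2n}$. The Cauchy--Schwarz inequality and \eqref{gap} give the assertion.
\end{proof}

\section{The average of a function with logarithmic poles}
\label{sect4}

If $E_0\neq\Q$, then $X$ is compact, and we let $t$ be the constant function $1$. If $E_0=\Q$, then $X$ has cusps. At a cusp we write $\B$ as the Siegel domain $\{(\zeta,w)\in\C\times\C^{n-1};\ \Im\zeta>|w|^2\}$. Since $\Gamma$ is neat, $\overline X$ has local coordinates $(q,w)$ along the boundary, where $q=e^{2\pi i\zeta/b}$ for some $b>0$. We choose a continuous function $t\geq1$ on $X$ which near each cusp is equal to
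\[
\Im\zeta-|w|^2=-\frac{b}{2\pi}\log|q|-|w|^2 .
\]
There $\log t$ is a multiple of a Busemann function. So $t$ varies by a bounded factor on balls of radius $1$. The invariant volume form is a constant multiple of $t^{-n-1}$ times Lebesgue measure in $(\zeta,w)$. Hence $\mu(\{t>R\})\ll R^{-n}$, and since $n\geq2$ we get
\begin{align}\label{cusp}
\int_X t^{3/2}\,d\mu<\infty .
\end{align}
For orthogonal groups, the analogous $L^{1+\eps}$-estimate in boundary charts is due to Bruinier \cite[Theorem 2 and the remark after its proof]{Br}. We put
\[
\lambda(z)=t(z)+\log^+\frac1{d(z,\calH)} .
\]

\begin{proof}[Proof of Theorem \ref{equi}]
We begin by showing that a function $f$ of logarithmic growth satisfies
\begin{align}\label{major}
|f|\ll\lambda .
\end{align}
For compact $X$ this is clear. Otherwise let $e(z)$ be the distance from $z$ to the boundary in the metric of $\overline X$. Near the boundary it is comparable to $|q|$, so $|\log e|\ll t$. The invariant K\"ahler form is a multiple of $i\partial\bar\partial\log t$ there. Thus invariant lengths are $\ll e^{-1}$ times lengths in $\overline X$.

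If $\dist(z,\overline D)\geq e(z)/2$, then \eqref{major} holds at $z$. If not, a shortest path from $z$ to $\overline D$ stays at distance at least $e(z)/2$ from the boundary. Then $\dist(z,\overline D)\gg e(z)\,d(z,\calH)$, and \eqref{major} follows again.

Let $\nu_\gamma$ be the probability measure $f\mapsto T_\gamma f(z_0)$ on $X$. By Lemma \ref{orbit}a we have to show that $\nu_\gamma(f)\to\mu(f)$ as $H(\gamma)\to\infty$. Eskin and Oh \cite{EO} proved that, for an arithmetic lattice in a $\Q$-simple group with non-compact real points, the Hecke translates of any point equidistribute as the degree tends to infinity. By Lemma \ref{orbit}b it follows that $\nu_\gamma\to\mu$ weakly.

We may assume that $f$ is real. For $R>0$ let $f_R=\max(-R,\min(f,R))$. This function is bounded, and it is continuous outside the null set $D$. Hence $\nu_\gamma(f_R)\to\mu(f_R)$. By \eqref{major} we have
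\[
|f-f_R|\ll R^{-1/2}\lambda^{3/2}.
\]
Lemma \ref{moment} below shows that $\nu_\gamma(\lambda^{3/2})$ is bounded. By weak convergence $\mu(\lambda^{3/2})$ is finite as well. Letting $R\to\infty$ gives the theorem.
\end{proof}

\begin{lem}\label{moment}
We have $T_\gamma(\lambda^{3/2})(z_0)\ll1$ for all $\gamma\in G(E_0)$.
\end{lem}

\begin{proof}
We treat the two summands of $\lambda$ separately. Since $t$ varies by a bounded factor on unit balls, so does $T_\gamma(t^{3/2})$, uniformly in $\gamma$. Its value at $z_0$ is therefore $\ll$ its integral over $\Gamma_0\bs\B$. This integral is independent of $\gamma$, and it is finite by \eqref{cusp}.

Put $H=H(\gamma)$ and $\eps_0=H^{-\theta/(n+2)}$. Lemma \ref{count} gives $\nu_\gamma(\chi_\eps)\ll\eps^2$ for $\eps_0\leq\eps\leq1$. By monotonicity,
\[
\nu_\gamma(\chi_\eps)\ll\eps^2+\eps_0^2\qquad(0<\eps\leq1).
\]
We have $H(\gamma\beta)=H$ for $\beta\in\Gamma_0$. So by Lemma \ref{baker} the second summand of $\lambda$ is bounded on the support of $\nu_\gamma$ by some $R\ll(\log3H)^\kappa$. The integral of its $3/2$-th power is thus
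\[
\frac32\int_0^R u^{1/2}\,\nu_\gamma(\chi_{e^{-u}})\,du\ll1+\eps_0^2R^{3/2}\ll1+H^{-2\theta/(n+2)}(\log3H)^{3\kappa/2}\ll1 .
\qedhere
\]
\end{proof}

\section{The denominator bound}
\label{sect5}

The logarithmic Weil height of a tuple $P$ of algebraic numbers splits as
\[
h(P)=\log\den(P)+h_\infty(P),
\]
where $h_\infty(P)$ is the average of $\log\max(1,|P'_1|,|P'_2|,\dots)$ over the conjugates $P'$ of $P$ over $\Q$. We write $\hF$ for the stable Faltings height.

\begin{proof}[Proof of Theorem \ref{main}]
We enlarge $K$ so that the $\varphi_i$ are defined over it. The function $\log\max(1,|\varphi_1|,\dots,|\varphi_n|)$ has logarithmic growth on the complement of a special divisor. By \eqref{major} and Lemmas \ref{orbit}a and \ref{moment}, its average over $\Gal(\Qb/K)y$ is bounded for $y\in\calI(x)$.

Extend each of the finitely many embeddings $K\to\C$ to an automorphism $\tau$ of $\C$. By the remarks in section \ref{sect2}, the same bound holds for $X^\tau$, $x^\tau$ and $\varphi^\tau$. Averaging over $\tau$, we obtain
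\begin{align}\label{arch}
h_\infty(\varphi(y))=O(1).
\end{align}

Next we compare $h(\varphi(y))$ with the Faltings height. By Zarhin's trick the varieties $(A_y\times A_y^\vee)^4$ form a principally polarized family over $X$. Faltings' comparison of heights \cite[\S3]{Fa} gives $\hF(A_y)\leq O(1+h(\iota(y)))$, where $\iota$ is the moduli map of this family followed by a projective embedding of the Satake compactification.

On a dense open subset of $X$ the map $\iota$ is given by finitely many rational functions. Each of them satisfies a polynomial equation over $\Qb[\varphi_1,\dots,\varphi_n]$. Where the leading coefficient does not vanish, the height of a root is bounded linearly in terms of the height of the coefficients. Thus there is a proper closed subvariety $Z\subset X$, which we may take to be defined over $K$, such that
\begin{align}\label{compare}
\hF(A_y)\leq O\big(1+h(\varphi(y))\big)\qquad(y\notin Z).
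\end{align}
Galois orbits contained in $Z$ cannot equidistribute. So $Z\cap\calI(x)$ is finite by Theorem \ref{equi}.

In Lemma \ref{growth} below we prove that $\hF(A_y)\geq c_1\log\delta(y)-O(1)$ for some $c_1>0$. Together with \eqref{arch} and \eqref{compare} this gives $\log\den(\varphi(y))\geq c\log\delta(y)-O(1)$ with $c>0$.
\end{proof}

\begin{lem}\label{growth}
There is a $c_1>0$ such that $\hF(A_y)\geq c_1\log\delta(y)-O(1)$ for all $y\in\calI(x)$.
\end{lem}

\begin{proof}
We may assume that $K$ contains all conjugates of $E$. Let $\pi:A\to A_y$ be an $\calO$-linear isogeny of degree $\delta=\delta(y)$, given by a similitude $\gamma$.

For an embedding $\tau:\Qb\to\C_\ell$ and an abelian variety $A'$ over $\Qb$, let $\omega_\tau(A')$ be the module of invariant differentials of the semi-abelian model of $A'$ over $\calO_{\C_\ell}$. Let $|\det\pi^*|_\tau$ be the absolute value of the determinant of $\pi^*:\omega_\tau(A_y)\to\omega_\tau(A)$. Faltings' isogeny formula \cite[Lemma 5]{Fa} reads
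\begin{align}\label{isog}
\hF(A_y)=\hF(A)+\frac12\log\delta+\sum_{\ell\mid\delta}\int\log|\det\pi^*|_\tau\,d\tau .
\end{align}
The integral is taken with respect to the Galois invariant probability measure on the embeddings $\Qb\to\C_\ell$.

Fix a generator of $\Z_\ell(1)$. We use the Hodge--Tate map
\[
\alpha_\tau:H^1(A',\Z_\ell)\longrightarrow\omega_\tau(A').
\]
To define it, let $\calG$ be the $\ell$-divisible group of the Raynaud extension of $A'$. Its Tate module is a direct summand of that of $A'$. A cohomology class thus gives a homomorphism $\calG\to\mu_{\ell^\infty}$, along which we pull back $dT/T$. The map $\alpha_\tau$ is functorial in $A'$, and its image spans $\omega_\tau(A')\otimes\C_\ell$ by \cite{Ta}. For odd $\ell$, the $\calO_{\C_\ell}$-span of the image contains $\ell^{1/(\ell-1)}\omega_\tau(A')$ by \cite[\S5]{Fg}.

Let $M=H^1(A,\Z_\ell)$. For a lattice $M'\subset M$ put
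\[
v_\tau(M')=\log\max_{e_1,\dots,e_g\in M'}|\alpha_\tau(e_1)\wedge\dots\wedge\alpha_\tau(e_g)|,
\]
where a generator of $\bigwedge^g\omega_\tau(A)$ has absolute value $1$. We give $H^1(A,\Q)$ the $E$-basis dual to that of $V$. Then $\pi^*H^1(A_y,\Z_\ell)={}^t\gamma M$, and functoriality yields
\[
\log|\det\pi^*|_\tau\geq v_\tau({}^t\gamma M).
\]

For $s\in\Gal(\Qb/K)$ we have $v_{\tau s}(M')=v_\tau(sM')$. Let $\Sigma_\ell$ be a set of embeddings $\Qb\to\C_\ell$ containing exactly one extension of each embedding of $K$. Since $\calK$ lies in the image of $\rho$, we find that
\begin{align}\label{average}
\int\log|\det\pi^*|_\tau\,d\tau\geq\frac1{[K:\Q]}\sum_{\tau\in\Sigma_\ell}\ \int_{\Gal(\Qb/K)}\int_{\calK_\ell}v_\tau(k\,s\,{}^t\gamma M)\,dk\,ds .
\end{align}
Here $k$ and $s$ stand for the matrices by which they act on $M$.

The map $\alpha_\tau$ respects the decomposition $M\otimes\C_\ell=\bigoplus_\sigma\C_\ell^{n+1}$. Its rank $r=r(\sigma,\tau)$ on the $\sigma$-component is the multiplicity of $\tau^{-1}\sigma$ in $H^0(A,\Omega^1)$. So $r\in\{0,1,n,n+1\}$. Let $a_{\sigma,\tau}$ be the linear form on $\bigwedge^r\C_\ell^{n+1}$ given by $\bigwedge^r\alpha_\tau$, rescaled to have norm $1$. For any injective $\calO$-linear endomorphism $b$ of $M$ and any $\tau\in\Sigma_\ell$ we have
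\begin{align}\label{split}
v_\tau(bM)\geq\sum_\sigma\log\big\|a_{\sigma,\tau}\circ\textstyle\bigwedge^{r}b_\sigma\big\|-O\Big(\dfrac{\log\ell}{\ell}\Big).
\end{align}
Indeed, for almost all $\ell$ the lattice $M\otimes\calO_{\C_\ell}$ is the standard one. Then $v_\tau(bM)$ is equal to the sum plus $v_\tau(M)$, and $v_\tau(M)\geq-g\log\ell/(\ell-1)$. For each of the finitely many other primes, the two lattices are commensurable and $\Sigma_\ell$ is finite. So the error is bounded independently of $b$.

Since $s$ is an automorphism of $M$, the matrix $b=s\,{}^t\gamma$ satisfies $|\det b_\sigma|=|\det\gamma_\sigma|$. Moreover, $t_\sigma(b)-t_\sigma(\gamma)$ is bounded, and it vanishes for almost all $\ell$. We insert \eqref{split} into \eqref{average} and apply Lemma \ref{random} below to the integral over $\calK_\ell$.

For fixed $\sigma$, the embedding $\tau^{-1}\sigma$ runs equally often through all embeddings of $E$ as $\tau$ runs through $\Sigma_\ell$. Hence $r(\sigma,\tau)$ has mean value $(n+1)/2$, and it equals $1$ for the fraction $1/[E:\Q]$ of all $\tau$. We get
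\[
\int\log|\det\pi^*|_\tau\,d\tau\geq\frac12\sum_\sigma\log|\det\gamma_\sigma|+\frac1{2[E:\Q]}\sum_\sigma t_\sigma(\gamma)-O\Big(\frac{\log\ell}{\ell}\Big).
\]

The first term on the right is $\frac12\log|\delta|_\ell$. Its sum over $\ell\mid\delta$ cancels the term $\frac12\log\delta$ in \eqref{isog}. The primes not dividing $\delta$ contribute $O(1)$ to \eqref{local}. Therefore
\[
\hF(A_y)\geq\frac{\log\delta}{2(n+1)[E:\Q]}-O\Big(1+\sum_{\ell\mid\delta}\frac{\log\ell}{\ell}\Big).
\]
The last sum is $o(\log\delta)$ as $\delta\to\infty$, which proves the lemma.
\end{proof}

\begin{lem}\label{random}
Let $\tau\in\Sigma_\ell$, $a=a_{\sigma,\tau}$ and $r=r(\sigma,\tau)$. Put $c_r=1/2$ if $r=1$, and $c_r=0$ otherwise. Then for all $b\in\Gl_{n+1}(E\otimes\Q_\ell)$ we have
\[
\int_{\calK_\ell}\log\big\|a\circ{\textstyle\bigwedge^r}(kb)_\sigma\big\|\,dk\geq\frac r{n+1}\log|\det b_\sigma|+c_r\,t_\sigma(b)-C_\ell .
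\]
The constant $C_\ell$ is independent of $b$ and vanishes for almost all $\ell$.
\end{lem}

\begin{proof}
The cases $r=0$ and $r=n+1$ are trivial. Let $r=1$ or $r=n$, so that $\bigwedge^r\C_\ell^{n+1}$ has dimension $n+1$. We view $a$ as a row vector and put
\[
k'={\textstyle\bigwedge^r}k_\sigma,\qquad b'=(\det b_\sigma)^{-r/(n+1)}\,{\textstyle\bigwedge^r}b_\sigma,\qquad t'=\log\|b'\| .
\]
Then $|\det b'|=1$. Hence $t'\geq0$ and $\|b'^{-1}\|\leq e^{nt'}$. For $r=1$ we have $t'=t_\sigma(b)$. So it suffices to show that
\begin{align}\label{goal}
\int_{\calK_\ell}\log\|ak'b'\|\,dk\geq\frac{t'}2-C_\ell .
\end{align}

Let $u$ be a column of $b'$ of maximal norm, divided by its largest entry. It has norm $1$, and its entries lie in the local field $\sigma(E\otimes\Q_\ell)$. We have the two estimates
\begin{align}\label{two}
\log\|ak'b'\|\geq t'+\log|ak'u|,\qquad\log\|ak'b'\|\geq-nt'-C'_\ell .
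\end{align}
Here $C'_\ell$ is the maximum of $\log\|k'^{-1}\|$ on $\calK_\ell$, which is $0$ for almost all $\ell$. We claim that there is an $\eta_\ell\in(0,1]$, independent of $u$ and equal to $1$ for almost all $\ell$, such that
\[
\{k\in\calK_\ell;\ |ak'u|<\eta_\ell\}
\]
has measure at most $1/(2n+2)$. Granting this, we use the second estimate in \eqref{two} on this set and the first one on its complement. We obtain \eqref{goal} with $C_\ell=C'_\ell-\log\eta_\ell$.

For large $\ell$ the group $\calK_\ell$ maps onto the $\F_\ell$-points of the reduction of $\SU$, viewed as a group over $\Q$. Over $\overline\F_\ell$ this reduction is a product of copies of $\Sl_{n+1}$, and $k\mapsto k'$ reduces to the standard representation of one factor or to its dual. The reductions of $a$ and $u$ are non-zero. So $k\mapsto ak'u$ reduces to a non-zero polynomial function of bounded degree on a geometrically irreducible variety of bounded degree. It vanishes on a fraction $O(1/\ell)$ of the $\F_\ell$-points. Thus we may take $\eta_\ell=1$ for large $\ell$.

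Now fix one of the remaining primes. As $\calK_\ell$ is Zariski dense, the function $k\mapsto ak'u$ is a non-zero polynomial, and its zero set has measure $0$. So for each $u$ the measure of $\{k;\ |ak'u|<\eta\}$ decreases to $0$ as $\eta\to0$. For fixed $\eta$ this measure is a locally constant function of $u$, and $u$ ranges over a compact set. By Dini's theorem the convergence is uniform in $u$. This proves the claim.
\end{proof}

We end with two classical moduli problems. A {\em Picard curve} is the smooth projective model of $w^3=p(u)$, where $p$ is a separable polynomial of degree $4$. We let $J$ be its Jacobian. For a smooth cubic surface $F=0$, we let $J$ be the intermediate Jacobian of the cubic threefold $w^3=F$. A Picard curve over $\Qb$ has good reduction everywhere if its stable reduction is smooth at every finite place. A cubic surface over $\Qb$ has good reduction everywhere if at every finite place it can be defined by an integral cubic form whose discriminant is a unit.

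\begin{cor}\label{cubic}
Let $A'$ be an abelian variety over $\Qb$ with $\End(A')\otimes\Q=\Q(\sqrt{-3})$. Up to isomorphism, there are only finitely many Picard curves and only finitely many cubic surfaces over $\Qb$ which have good reduction everywhere and for which $J$ is isogenous to $A'$.
\end{cor}

\begin{proof}
Let $E=\Q(\sqrt{-3})$. Then $\calO$ acts on $J$ with signature $(n,1)$, where $n=2$ for Picard curves and $n=4$ for cubic surfaces. In both cases the coarse moduli space $\calM$ is affine. The period map identifies it with the complement of a special divisor in $\Unit(L)\bs\B$ (see \cite{Ho} and \cite{ACT}). This map is defined over $\Qb$ (for cubic surfaces see \cite{Ac}). Hence $n$ algebraically independent regular functions on $\calM$ pull back to functions $\varphi_i$ on $X$ as in Theorem \ref{main}.

These functions have bounded denominators at the points with good reduction everywhere. For cubic surfaces this holds because they are quotients of invariants by powers of the discriminant. For Picard curves, $\calM$ is finite over the moduli space of smooth curves of genus $3$. By normalization it gets a model of finite type over a ring of integers, on which all the points in question are integral.

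Finally, an isogeny between two of the varieties $J$ in question is linear or antilinear over $E$. It cannot be antilinear, since the signatures $(n,1)$ and $(1,n)$ differ. So the corresponding points of $X$ lie in one generic isogeny class, and Theorem \ref{main} applies.
\end{proof}

The restriction to one isogeny class cannot be dropped. For instance, by Rumely's local-global principle \cite{Ru}, the cubic surfaces over $\Qb$ with good reduction everywhere are Zariski dense in their moduli space.

\end{document}
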